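\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\fun}{\mathtt{fun}}
\newcommand{\vfun}{\mathrm{fun}}
\newcommand{\dgn}{\mathtt{dgn}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds on the Functionality of Graphs and Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

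\begin{document}
\maketitle

\begin{abstract}
A graph has functionality at most $k$ if each of its induced subgraphs has a vertex whose adjacencies are a Boolean function of the adjacencies of at most $k$ other vertices. Sylvester, Zamaraev and Zhukovskii found the order of magnitude of the functionality of $G(n,p)$. We determine it up to a factor $1+o(1)$ whenever $n\min\{p,1-p\}\to\infty$, and show that in very sparse random graphs it equals the degeneracy as soon as the latter is at least $3$. We also prove that every $n$-vertex graph has functionality $O(\sqrt n)$. This is best possible and answers a question of the same authors.
\end{abstract}

\section{Introduction}

A graph of small degeneracy can be dismantled by repeatedly deleting a vertex whose neighbourhood has a short description, namely a list. Functionality, which originates in \cite{ACLZ15,AAL21}, allows more general descriptions. A vertex $y$ is a \emph{function of} a set $S\not\ni y$ if, for vertices $z\notin S\cup\{y\}$, the set $N(z)\cap S$ determines whether $z$ is adjacent to $y$. The \emph{functionality} $\fun(G)$ is the least $k$ such that every non-empty induced subgraph of $G$ has a vertex that is a function, in that subgraph, of at most $k$ vertices. It is invariant under complementation and is at most the degeneracy $\dgn(G)$.

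Dvo\v{r}\'ak, Folwarczn\'y, Opler, Pudl\'ak, \v{S}\'amal and Vu \cite{DFO23} proved that $n$-vertex graphs have functionality $O(\sqrt{n\ln n})$, and that projective planes give graphs of functionality $\Omega(\sqrt n)$. They also bounded the functionality of $G(n,p)$, tightly up to a constant factor for $n^{-1/2+\eps}\le p\le 1/2$. Sylvester, Zamaraev and Zhukovskii \cite{SZZ24} found its order of magnitude for every $p$, and asked whether the general upper bound can be lowered to $O(\sqrt n)$. To our knowledge, these are the best previous results on both questions.

\subsection{Our Contribution \& Discussion}

Throughout, $G_n\sim G(n,p)$ with $p\le 1/2$, ``w.h.p.'' means with probability tending to $1$, and
\[
q=1-p,\qquad d=np,\qquad \lambda=np^2,\qquad L=\ln n,\qquad p_j=n^{-j/(2j-1)} .
\]
A \emph{$2$-matching} in a hypergraph is a set of edges covering each vertex at most twice. Let $\nu_j(N,M)$ be the expected maximum size of a $2$-matching among $M$ independent uniformly random $j$-subsets of an $N$-set, with $\nu_j(N,M)=0$ if $N<j$.

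\begin{theorem}[Main]\label{thm:main}
Let $d\to\infty$. Then w.h.p.\ $\fun(G_n)=(1+o(1))\Phi$, where $\Phi$ is as follows.
\begin{enumerate}[\rm(a)]
\item If $\lambda/L\to\infty$, then $\displaystyle\Phi=\frac{2\ln(\lambda/L)}{-\ln(p^2+q^2)}$.
\item If $\lambda/L\to w\in(0,\infty)$, then $\Phi=x_w/p$, where $x_w$ is the unique positive solution of
\[
x=-2w\ln\PP(\Po(x)\ge3).
\]
\item If $n^{-o(1)}\le\lambda=o(L)$, then $\displaystyle\Phi=\frac{2d}{L}\big(2\ell+\min\{\lambda,\ell\}\big)$, where $\ell=\ln(L/\lambda)$.
\item Let $j\ge3$ be fixed and $p=O(p_j)$; if $j\geq 4$, suppose also that $p\gg p_{j-1}$. Then
\[
\Phi=\max_{m\le n}F(m),\qquad F(m)=\frac{2mp-\nu_j\big(\lfloor mp\rfloor,\lfloor m(mp^2)^j/j!\rfloor\big)}{j-1}.
\]
In particular, $\Phi=(2+o(1))\,d/(j-1)$ if $p=o(p_j)$.
\end{enumerate}
\end{theorem}

Every sequence $p(n)$ with $d\to\infty$ has a subsequence in one of these cases, so the whole range is covered. The formulas are explicit except when $p=\Theta(p_j)$. There we express the answer through $\nu_j$, which we do not evaluate.

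The leading constant reveals several transitions that are invisible in the order of magnitude. Below $n^{-1/2}$, the ratio $\fun(G_n)/d$ descends a staircase: it tends to $1$ for $p\ll n^{-3/5}$, to $2/3$ for $n^{-3/5}\ll p\ll n^{-4/7}$, to $1/2$ for $n^{-4/7}\ll p\ll n^{-5/9}$, and so on. Case (c) contains a further transition at $\lambda\sim\ln\ln n$. The maximum over $p$ is attained in case (b), near $p^*=\sqrt{L/n}$, and equals
\[
\Big(\max_{x>0}\sqrt{-2x\ln\PP(\Po(x)\ge3)}+o(1)\Big)\sqrt{\frac{n}{\ln n}}\approx2.25\sqrt{\frac n{\ln n}} .
\]
For $p=1/2$ the functionality is $(2+o(1))\log_2n$.

For small $d$, including bounded $d$, we obtain an exact result. For constant $d$, the degeneracy is governed by the $k$-core thresholds of Pittel, Spencer and Wormald \cite{PSW96}.

\begin{theorem}\label{thm:sparse}
If $d\le n^{1/20}$, then w.h.p.\ either $\dgn(G_n)\le2$ or $\fun(G_n)=\dgn(G_n)$.
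\end{theorem}

Finally, we solve the problem posed in \cite{SZZ24}. Together with the projective planes of \cite{DFO23}, this shows that the largest functionality of an $n$-vertex graph is $\Theta(\sqrt n)$.

\begin{theorem}\label{thm:general}
There is a constant $C$ such that every $n$-vertex graph has functionality at most $C\sqrt n$.
\end{theorem}

\subsection{Proof Strategies}

\paragraph{General upper bounds.}
Random vertices split a graph into classes with equal adjacencies to them. Classes that shrink slowly are handled by an entropy argument. For the remaining classes, each vertex $y$ receives a private sample, biased towards vertices correlated with $y$, and we analyse this sample through a measure of minimum energy. Iterating over a decreasing sequence of scales gives Theorem~\ref{thm:general}. The entropy argument also settles $p\ge n^{-1/2+\Omega(1)}$.

\paragraph{Upper bounds via dominating sets.}
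For smaller $p$, we need $S$ to give almost every neighbour of $y$ either three neighbours in $S$, or two that have no common neighbour outside $N[y]$. From \cite{SZZ24} we borrow the use of multiple domination, greedy covering, and the use of many nearly disjoint neighbourhoods to survive a union bound. The optimal constants require new arguments. Near $p^*$, we reach the first moment threshold for $3$-domination and then repair the remaining errors at negligible cost. In case (d), we prove concentration for the average cost of a random neighbourhood.

\paragraph{Lower bounds.}
The bounds in \cite{DFO23,SZZ24} use vertices with no neighbour in $S$. We also account for vertices with one or two neighbours in $S$ and, for constant $p$, with linearly many.

\subsection{Related Graph Parameters and Methods}

For constant $p$, the value in (a) agrees with the asymptotic size of a smallest identifying code, found in \cite{FMM07}. The chain rule argument in Lemma~\ref{lem:entropy} is standard; compare correlation rounding \cite{RT12} and the proof of Haussler's packing lemma \cite{Hau95}. Lemma~\ref{lem:second} combines a second moment truncated under a planted measure, in the spirit of \cite{MNSZ22}, with Frieze's use of concentration to amplify a weak second moment bound \cite{Fri90}. Equilibrium measures come from classical potential theory.

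\section{Preliminaries}

When proving Theorem~\ref{thm:main} we pass to subsequences freely, and $\eps>0$ is a small constant.

\paragraph{Functionality.}
Write $\vfun_H(y)$ for the least size of a set of which $y$ is a function in $H$. If $y$ is a function of $S$, then it is a function of every superset of $S$ avoiding $y$. The \emph{trace} of $z\notin S$ is $N(z)\cap S$. Let $\conf(y,S)$ be the set of $z\in N(y)\setminus S$ that have the same trace as some vertex outside $N[y]\cup S$. This set can only shrink as $S$ grows. A set \emph{$t$-dominates} $A$ if it contains at least $t$ neighbours of each vertex of $A$. We also regard vertices as \emph{rows} and \emph{columns} of the adjacency matrix. The following is immediate.

\begin{observation}\label{obs}
Let $y\notin S$.
\begin{enumerate}[\rm(i)]
\item If $S\cup\{y\}\subseteq U$, then $\vfun_{G[U]}(y)\le|S|+|\conf(y,S)\cap U|$.
\item If any two rows outside $X$ that agree on $S$ also agree on $y$, then $\vfun_G(y)\le|S|+|X|$.
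\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:entropy}
Let $P$ be a set of $u\ge1$ rows and $T$ a set of $h+1$ columns. For some $y\in T$, one can delete at most $u\log_2u/(2h+2)$ rows of $P$ so that any two remaining rows that agree on $T\setminus\{y\}$ agree on $y$.
\end{lemma}
\begin{proof}
The entries in $T$ of a uniformly random row of $P$ have joint entropy at most $\log_2u$. By the chain rule, some entry $y$ has entropy at most $\log_2u/(h+1)$ given the others. The binary entropy of $\eta\le1/2$ is at least $2\eta$, so the majority prediction of this entry errs with probability at most $\log_2u/(2h+2)$. Delete the rows on which it errs.
\end{proof}

\paragraph{Probability.}
We use the Chernoff bounds \cite[Theorem 2.1]{JLR00} without comment, often in the form $\PP(X\ge2\mu+10t)\le e^{-3t}$ for binomial $X$ with mean at most $\mu$.

\begin{lemma}[\cite{McD89,War16}]\label{lem:bd}
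Let $f$ be a function of independent random variables such that changing the $i$-th variable changes $f$ by at most $c_i$. Then $\PP(f\ge\EE f+t)\le\exp(-2t^2/\sum c_i^2)$. If the variables are Bernoulli with parameter $p$, then also
\[
\PP(f\ge\EE f+t)\le\exp\Big(-\frac{t^2}{2p\sum c_i^2+2t\max c_i/3}\Big).
\]
The same bounds hold for the lower tail.
\end{lemma}

If $N=\Theta(d)$ and $M=O(d)$, then changing $N$ and $M$ by $o(d)$ changes $\nu_j(N,M)$ by $o(d)$, since the two random hypergraphs can be coupled to differ in $o(d)$ edges in expectation. Also $\nu_j(N,M)\le\min\{M,2N/j\}$. Hence in case (d) we have $2d/j\le F(n)\le\Phi\le2d/(j-1)$, and the last assertion of Theorem~\ref{thm:main} follows from $n\lambda^j=d\,(p/p_j)^{2j-1}$.

\paragraph{Properties of random graphs.}
\begin{lemma}\label{lem:basic}
W.h.p.\ the following hold in $G_n$.
\begin{enumerate}[\rm(i)]
\item Every set $U$ spans at most $|U|(|U|p+10L)$ edges. Hence $\fun(G_n[U])\le2|U|p+20L$.
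\item Any two vertices have at most $2\lambda+10L$ common neighbours.
\item If $d\ge n^{1/30}$, then all degrees are $(1\pm n^{-1/100})d$.
\item If $d\to\infty$, then $\dgn(G_n)=(1+o(1))d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) are union bounds. For (iv), a fixed $u$-set spans at least $(1+\eps)du/2$ edges with probability at most $(u/en)^{\Omega(du)}$, so w.h.p.\ no set does. Conversely, with probability at least $1-2^ne^{-\Omega(dn)}$, every set $X$ of size $\lceil\eps n\rceil$ sends at least $(1-2\eps)d|X|$ edges to its complement. Then the iterated deletion of vertices of degree less than $(1-2\eps)d$ stops before $\lceil\eps n\rceil$ steps.
\end{proof}

\section{General Upper Bounds}

We first prove Theorem~\ref{thm:general}, and then treat $G_n$ for large $p$.

\subsection{Two Lemmas}

Fix a graph on $n$ vertices, with $n$ large, and put $k=\lceil\sqrt n\rceil$. Until the end of Section~\ref{sec:genproof}, implied constants are absolute, and random columns are independent and uniform.

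\begin{lemma}\label{lem:large}
Let $\mathcal C$ be a partition of the rows. Choose $t\in\{0,\dots,k-1\}$ uniformly, and refine $\mathcal C$ according to the entries in $t$ random columns. Call a new part $P\subseteq C\in\mathcal C$ \emph{large} if $|P|>|C|^{1/100}$. There are sets $S'_y\not\ni y$ and $X'_y$ with $\EE\sum_y(|S'_y|+|X'_y|)=O(n^{3/2})$ such that any two rows outside $X_y'$ that lie in the same large part and agree on $S'_y$ agree on $y$.
\end{lemma}
\begin{proof}
Let $P$ be large, let $u=|P|\ge2$, and let $a=a_P(y)\le u/2$ be the number of rows of $P$ with the less frequent entry in column $y$. We can handle $y$ on $P$ by putting these $a$ rows into $X'_y$. By Lemma~\ref{lem:entropy} with $h=\lceil\sqrt u\rceil$, for all but at most $h$ columns $y$ we can instead use $O(u^{2/3})$ rows and columns. The exceptional columns cost at most $\sum_P2|P|^{3/2}\le2n^{3/2}$ in total. It remains to prove that
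\begin{equation}\label{eq:large}
\EE\sum_y\sum_{P\text{ large}}\min\{a_P(y),|P|^{2/3}\}=O(n^{3/2}).
\end{equation}
Let $\Psi=\sum_z\ln|P(z)|/\ln|C(z)|$. Here $P(z)\subseteq C(z)$ are the current and original parts containing $z$, and the sum is over rows with $|C(z)|\ge2$. Then $0\le\Psi\le n$, and refinement never increases $\Psi$. Refining by $y$ lowers the contribution of a large part by at least
\[
\frac{a\ln(u/a)}{100\ln u}=\Omega\big(\min\{a,u^{2/3}\}\big).
\]
This estimate is clear for $a\le u^{2/3}$, and follows by concavity for $u^{2/3}\le a\le u/2$. The expected decrease of $\Psi$ in step $t+1$, averaged over $t$, is at most $n/k$. This gives \eqref{eq:large}.
\end{proof}

Give each column the mass $n^{-1/2}$. Thus $\mu(X)=|X|/\sqrt n$, and integrals are with respect to $\mu$. For a family $(K_a)$ of sets of columns, define
\[
\Gamma(y,s)=|\{a:y,s\in K_a\}|,\qquad \Gamma f(y)=\int\Gamma(y,\cdot)f,\qquad \langle f,g\rangle=\int g\,\Gamma f=\sum_a\int_{K_a}f\int_{K_a}g .
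\]
This form is positive semidefinite. We call $\langle f,f\rangle$ the \emph{energy} of $f$. An \emph{equilibrium of mass $x$ on $R$} is a function of minimum energy among all $f$ with $0\le f\le\one_R$ and $\int f=x$. The minimum energy is continuous and non-decreasing in $x\in[0,\mu(R)]$.

\begin{lemma}\label{lem:equil}
Let $f$ be an equilibrium of mass $x$ on $R$, with energy $M>0$. For every set $\Delta$ of columns and every $\beta>0$,
\[
\int_{\Delta\cap R\cap\{f<1\}}\exp(-\Gamma\one_\Delta/\beta)=O(\beta x^2/M).
\]
\end{lemma}
\begin{proof}
Let $y\in R$ with $f(y)<1$. Then $\Gamma f(y)\ge\Gamma f(s)$ whenever $f(s)>0$, since otherwise moving a little mass from $s$ to $y$ would lower the energy. Hence $\Gamma f(y)\ge M/x$.

For an integer $t\ge1$, let $Z$ be the set of $y\in\Delta\cap R\cap\{f<1\}$ with $\Gamma\one_\Delta(y)\le t\beta$. Then $\langle\one_Z,\one_Z\rangle\le\langle\one_Z,\one_\Delta\rangle\le t\beta\mu(Z)$. By the Cauchy--Schwarz inequality,
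\[
\mu(Z)M/x\le\langle\one_Z,f\rangle\le\sqrt{t\beta\mu(Z)M},
\]
so $\mu(Z)\le t\beta x^2/M$. Multiply by $e^{1-t}$ and sum over $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:genproof}

It suffices to find one vertex $y$ with $\vfun(y)=O(\sqrt n)$, as the argument applies to every induced subgraph. Let $\Delta(z,z')$ be the set of columns on which the rows $z,z'$ differ, and let $\dist(z,z')=\mu(\Delta(z,z'))$. We shall draw $O(\sqrt n)$ random \emph{common} columns. At any moment, two rows are in the same \emph{class} if they agree on all common columns drawn so far.

\paragraph{Levels.}
Let $m_0=\sqrt n$ and $m_{i+1}=m_i^{0.9}$. Let $\tau$ be the first index with $m_\tau\le m_*$, where $m_*$ is a large constant. Then $\sum_{i<\tau}m_i^{-1/2}=O(1)$ and $\sum_{i<\tau}4m_i^{-2}\le1/4$.

At level $i$, with $m=m_i$, every class $C$ has a row designated as its \emph{centre}. For $z\in C$, let $\dev(z)$ be the set of columns on which $z$ differs from the centre. Every row has a set $R_i(z)\subseteq\dev(z)$ with $\mu(R_i(z))\le m$. There are two kinds of classes.
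\begin{itemize}
\item A class of diameter at most $m$ is \emph{fresh}. We choose one of its rows as its centre and put $R_i(z)=\dev(z)$.
\item Any other class $C$ keeps the centre of the class from which it arose, and each $z\in C$ satisfies
\begin{equation}\label{eq:inv}
|\{a\in C:\mu(R_i(z)\cap\dev(a))\ge\eta\}|\le\max\{m^{60}\eta^{-2},\eta^{-3}\}\quad\text{for all }\eta>0.
\end{equation}
\end{itemize}
At level $0$ there is one class, and it is fresh. We shall use the following fact: if, for each $\eta\in(0,1]$, at most $B\eta^{-3}$ of some numbers $\rho_a\ge0$ are at least $\eta$, then
\begin{equation}\label{eq:fourth}
\sum_a\min\{1,\rho_a\}^4\le\int_0^14\eta^3\cdot B\eta^{-3}\,d\eta=4B.
\end{equation}
We pass from level $i<\tau$ to level $i+1$ in three steps. Write $m'=m_{i+1}$.

\emph{Step 1.} For each row $a$, we define $K_a\subseteq\dev(a)$ with $\mu(K_a)\le4m$. In a fresh class, put $K_a=\dev(a)$. In any other class $C$, start from $K_a=\emptyset$. While $\mu(K_a)<3m$ and some $z\in C$ satisfies
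\[
\dist(z,a)\le m\quad\text{and}\quad\mu\big((R_i(z)\cap\dev(a))\setminus K_a\big)\ge m^{-61},
\]
add $R_i(z)\cap\dev(a)$ to $K_a$. There are at most $m^{63}$ additions. We say that $a$ \emph{overflows} if it ends with $\mu(K_a)\ge3m$. The sets $K_a$, over all rows $a$, define the kernel $\Gamma_i$ and the energy at level $i$.

\emph{Step 2.} If $\one_{R_i(z)}$ has energy at most $m^{50}$, put $R'(z)=R_i(z)$. Otherwise choose an equilibrium $f_{i,z}$ on $R_i(z)$ of energy exactly $m^{50}$, and put $R'(z)=\{f_{i,z}=1\}$. In both cases $\one_{R'(z)}$ has energy at most $m^{50}$.

\emph{Step 3.} Draw three batches of $\lceil\sqrt{n/m}\rceil$ common columns. Suppose that the new class of $z$ is not fresh at level $i+1$. If $\mu(R'(z))\le m'$ and $R'(z)$ satisfies \eqref{eq:inv} in the new class with parameter $m'$, put $R_{i+1}(z)=R'(z)$. Otherwise $z$ \emph{gives up} at level $i$, and $R_{i+1}(z)=\emptyset$.

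\begin{claim}\label{clm:giveup}
Given the state at level $i$, each row $z$ gives up at level $i$ with probability $O(m^{-10})$.
\end{claim}
\begin{proof}
Two rows at distance $\rho$ agree on a batch with probability at most $e^{-\rho/\sqrt m}$. Call $\Lambda\subseteq\dev(z)$ a \emph{separator} if $\mu(\Lambda)\ge m'$ and, for all $\eta\le1$, at most $m^{400}\eta^{-3}$ rows $a$ in the class of $z$ satisfy $\mu(\Lambda\cap\dev(a))\ge\eta$.

Suppose that a separator $\Lambda$ exists after the first batch. With probability $1-O(e^{-m^{0.4}/2})$, at least four columns of the second batch fall in $\Lambda$. A row $a$ stays with $z$ only if the first four of these lie in $\dev(a)$. By \eqref{eq:fourth} and Markov's inequality, with probability $1-O(m^{-10})$ the class of $z$ then has at most $m^{410}$ rows. The third batch separates all pairs in this class at distance more than $m'$, except with probability $m^{820}e^{-m^{0.4}}$. Thus the new class is fresh with probability $1-O(m^{-10})$.

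Let $C$ be the class of $z$ at level $i$. Suppose first that some $a\in C$ with $\dist(z,a)\le m$ overflows. Then $\Lambda=K_a\cap\dev(z)$ has mass at least $2m$ and is covered by at most $m^{63}$ sets satisfying \eqref{eq:inv}. For $\eta\le1$, the number of rows in the definition of a separator is therefore at most $m^{63}\cdot m^{60}(m^{63}/\eta)^3$. So $\Lambda$ is a separator, and we are done.

Now suppose that there is no such $a$. We claim that after the first batch, with probability $1-O(m^{-10})$, the set $R'(z)$ satisfies \eqref{eq:inv} with parameter $m'$. If $C$ is fresh, the energy bound gives at most $m^{50}\eta^{-2}$ rows, as required. Otherwise, at most $m^{180}$ rows $a\in C$ have $\mu(R_i(z)\cap\dev(a))\ge m^{-60}$. Except with probability $m^{180}e^{-\sqrt m}$, those among them at distance more than $m$ from $z$ leave its class. Those that remain do not overflow, so Step 1 gives, for $\eta\ge m^{-60}$,
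\[
\mu(R'(z)\cap\dev(a))\ge\eta\quad\Longrightarrow\quad\mu(R'(z)\cap K_a)\ge\eta-m^{-61}\ge\eta/2 .
\]
By the energy bound, there are at most $4m^{50}\eta^{-2}\le(m')^{60}\eta^{-2}$ such rows. For $\eta<m^{-60}$, the old bound \eqref{eq:inv} is $\eta^{-3}$, which suffices. This proves the claim about $R'(z)$.

If now $\mu(R'(z))\le m'$, then $z$ does not give up. Otherwise $R'(z)$ is a separator.
\end{proof}

\paragraph{Private samples.}
After reaching level $\tau$, draw a \emph{final batch} of $k$ common columns, and let $C^*(z)$ be the resulting class of $z$. Apply Lemma~\ref{lem:large} to these classes, counting its random columns as common. Call the parts it produces the \emph{final classes}.

A column $y$ is \emph{light} if $\Gamma_i(y,y)\le m_i^3\sqrt n$ for all $i<\tau$. Since $\sum_y\Gamma_i(y,y)\le4m_in^{3/2}$, at least $3n/4$ columns are light. For each light $y$, each $i<\tau$ and each $s\ne y$, independently put $s$ into the \emph{private sample} of $y$ with probability $\Gamma_i(y,s)/(m_i^3\sqrt n)\le1$. The expected total size of these samples is at most $\sum_i16n^{3/2}/m_i=O(n^{3/2})$.

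The private sample of $y$ misses a given set $\Delta$ with probability at most $\exp(1-\Gamma_i\one_\Delta(y)/m_i^3)$, where the term $1$ accounts for the exclusion of $s=y$. Lemma~\ref{lem:equil} therefore gives the following for all rows $z,z'$ and every level-$i$ equilibrium $f$ on $R_i(z)$ with energy $M>0$:
\begin{equation}\label{eq:pair}
\EE\,\mu\big\{\text{light }y\in\Delta(z,z')\cap R_i(z)\cap\{f<1\}\text{ whose private sample misses }\Delta(z,z')\big\}=O\Big(\frac{m_i^5}{M}\Big).
\end{equation}
The expectation here is over the private samples only.

From now on, $\dev(z)$ refers to level $\tau$. A light column $y\in\dev(z)$ is \emph{unresolved for $z$} if the final class of $z$ is not large and contains a row $z'$ such that $y\in\Delta(z,z')$ and the private sample of $y$ misses $\Delta(z,z')$.

\begin{claim}\label{clm:unres}
For every row $z$, the expected mass of its unresolved columns is $O(1)$.
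\end{claim}
\begin{proof}
Condition on the process up to level $\tau$, and omit $z$ from the notation. Let $i_0$ be the last level at which the class of $z$ is fresh. Let $i_1\ge i_0$ be the level at which $z$ next gives up, or $i_1=\tau$ if it does not. Then $\dev(z)=R_{i_0}\supseteq\dots\supseteq R_{i_1}$. Put $x_0=\max\{1,\mu(R_{i_1})\}$. By Claim~\ref{clm:giveup}, the unconditional expectation of $x_0$ is at most $m_*+\sum_iO(m_i^{-9})=O(1)$. So it suffices to prove the conditional bound $O(x_0)$.

Consider $x\in\{x_0,2x_0,4x_0,\dots\}$. If $x\ge\mu(\dev(z))$, declare $x$ \emph{successful}; in this case the unresolved mass is at most $x$. Otherwise there is $i\in[i_0,i_1)$ with $\mu(R_{i+1})\le x<\mu(R_i)$, and then $R_{i+1}=\{f_i=1\}$. Let $f=f_i$ if $\int f_i\ge x$, and otherwise let $f$ be a level-$i$ equilibrium of mass $x$ on $R_i$. In both cases
\[
\int f\ge x\ge1,\qquad\mu\{f=1\}\le x,\qquad M:=\langle f,f\rangle\ge m_i^{50}.
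\]
Independently accept each column $s$ of the final batch with probability $f(s)$. Declare $x$ successful if at least four columns are accepted. This fails with probability $O(e^{-x/2})$, so the least successful $x$ has expectation $O(x_0)$.

Given that $x$ is successful, the first four accepted columns are independent, with distribution proportional to $f$. Summing over the rows $a$ in the level-$i$ class of $z$, we get
\[
\EE\big(|C^*(z)|\bigm|x\text{ successful}\big)\le\sum_a\min\Big\{1,\int_{\dev(a)}f\Big\}^4\le
\begin{cases}M&\text{if }i=i_0,\\4m_i^{60}&\text{if }i>i_0,\end{cases}
\]
where $\dev(a)$ is taken at level $i$. The first bound uses $K_a=\dev(a)$, and the second uses \eqref{eq:inv} and \eqref{eq:fourth}.

A column of $\dev(z)$ outside $\{f=1\}$ lies in $R_i\cap\{f<1\}$, or in $R_{i'}\cap\{f_{i'}<1\}$ for some $i_0\le i'<i$ at which $f_{i'}$ is defined. A final class of $z$ that is not large has at most $|C^*(z)|^{1/100}$ rows, and is independent of the private samples. Apply \eqref{eq:pair} to each of these rows, and use Jensen's inequality. Given that $x$ is successful, the expected unresolved mass outside $\{f=1\}$ is
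\[
O(M^{0.01}m_i^5/M)\quad\text{if }i=i_0,\qquad\qquad O\Big(m_i^{0.6}\sum_{i'\le i}m_{i'}^{-45}\Big)\quad\text{if }i>i_0 .
\]
Both bounds are $O(m_i^{-44})$. Each level $i$ corresponds to $O(\ln m_i)$ values of $x$, so the sum of these bounds over all $x$ is $O(1)$. Using the least successful $x$, we conclude that the expected unresolved mass is $O(x_0)$.
\end{proof}

At least $n/2$ columns $y$ are light and not common. For such $y$, let $S_y$ consist of the common columns, the private sample of $y$, and $S'_y$. Let $X_y$ consist of $X'_y$ and the rows for which $y$ is unresolved.

Suppose that $z,z'\notin X_y$ agree on $S_y$ but differ on $y$. They lie in the same final class, which is not large by Lemma~\ref{lem:large}. They have the same centre, so we may assume that $y\in\dev(z)$. But then $y$ is unresolved for $z$, a contradiction. Hence $\vfun(y)\le|S_y|+|X_y|$ by Observation~\ref{obs}. By Claim~\ref{clm:unres}, $\EE\sum_y(|S_y|+|X_y|)=O(n^{3/2})$. So some outcome contains a column $y$ with $|S_y|+|X_y|=O(\sqrt n)$. \qed

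\subsection{Upper Bound for Large \texorpdfstring{$p$}{p}}

We prove the upper bound in Theorem~\ref{thm:main} for $p=n^{-\alpha+o(1)}$ with $0\le\alpha<1/2$. Put $k=\lceil(1+\eps)\Phi\rceil=\Theta(L/p)$. Let $P(S)$ be the set of vertices outside $S$ whose trace on $S$ is not unique. We show that w.h.p.\ $|P(S)|\le u$ for all $k$-sets $S$, where $u\ln u=o(k^2)$. Note that a class of $s\ge2$ equal traces contains at least $s/3$ disjoint pairs.

If $\alpha=0$, two given vertices have equal traces with probability $(p^2+q^2)^k\le n^{-2-\eps}$. So $\lceil2k/\eps\rceil$ disjoint such pairs exist with probability at most $n^{-2k}$, and we can take $u=O(k)$.

If $\alpha>0$, fix $t$ with $p^t\le n^{-3}$. Two given vertices have equal traces of size at least $t$ with probability at most $p^t$. So $2k$ disjoint such pairs exist with probability at most $n^{-2k}$. The number of vertices with a trace of size less than $t$ is binomial, with mean at most $nL^{O(1)}e^{-kp}\le p^{-2}n^{-\Omega(1)}$. It exceeds twice this bound plus $10kL$ with probability at most $n^{-3k}$. Thus we can take $u=k^2n^{-\Omega(1)}$.

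Let $h=\lceil\sqrt{u\ln u}\rceil=o(k)$. Sets $U$ with $|U|\le k+h$ need no argument. In any larger set $U$, choose disjoint sets $S$ and $T$ of sizes $k$ and $h+1$, and apply Lemma~\ref{lem:entropy} to $P(S)$ and $T$. By Observation~\ref{obs}, some $y\in T$ has $\vfun_{G_n[U]}(y)\le k+O(h)=(1+\eps+o(1))\Phi$. \qed

\section{Tight Upper Bound for \texorpdfstring{$p$ around $p^*$}{p around p*}}\label{sec:middle}

In this section $p=n^{-1/2+o(1)}$. This covers (b), (c) and the rest of (a), where $\Phi\sim\ln(\lambda/L)/p$. Put $D=\min\{d,L/p\}$. In each case $\Phi=n^{1/2+o(1)}$, $\Phi=o(D)$ and $(D/L)\ln(eL/(Dp))=O(\Phi)$. Consequently,
\begin{equation}\label{eq:cheap}
a=o(D)\quad\Longrightarrow\quad\frac aL\ln\frac{2eL}{ap}=o(\Phi).
\end{equation}
Set $c=\eps/100$, $b=\lceil n^{1-2c}/4\rceil$ and $r=\lceil n^{1/2-c/2}\rceil$. Let $G(A,B,p)$ denote the binomial random bipartite graph with parts $A$ and $B$. The following two lemmas are proved in Section~\ref{sec:dom}.

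\begin{lemma}\label{lem:greedy}
Let $|A|\le2d$, $|B|\ge b/2$ and $n^{-o(1)}\le\theta\le1$. Declare some pairs in $A\times B$ \emph{allowed}, so that each $z\in A$ is in at least $\theta|B|$ allowed pairs. With probability at least $1-e^{-\sqrt n}$, the graph $G(A,B,p)$ has the following property. For every $A'\subseteq A$ of size $1\le a\le cL/(2p)$ and every $B'\subseteq B$ of size at most $n^{1/2+c/2}$, there is $S\subseteq B\setminus B'$ with
\[
|S|\le(2+30c)\,\frac aL\ln\frac{2eL}{\theta ap}
\]
such that all but at most $\Phi/L$ vertices of $A'$ are joined to $S$ by an allowed edge.
\end{lemma}

\begin{lemma}\label{lem:second}
In case {\rm(b)}, let $|A|=(1+o(1))d$ and $|B|=b$. With probability at least $1-\exp(-n^{1/2-o(1)})$, some $\lceil(1+\eps)\Phi\rceil$ vertices of $B$ $3$-dominate all but $o(d)$ vertices of $A$ in $G(A,B,p)$.
\end{lemma}

\subsection{Few Conflicts}

Partition $[n]$ into $\lfloor n^c\rfloor$ \emph{blocks} of nearly equal sizes. A \emph{frame} consists of a block $I$ and disjoint sets $Y,B_1,B_2\subseteq I$ of sizes $r,b,b$. Write $N(Y)=\bigcup_{y\in Y}N(y)$.

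\begin{lemma}\label{lem:conflicts}
Fix $t\ge3$. W.h.p.\ the following hold for all frames, all $y\in Y$ and all $S\subseteq I\setminus Y$ with $|S|\le3\Phi$.
\begin{enumerate}[\rm(i)]
\item $|N(y)\cap I|\le2|I|p$.
\item At most $210\Phi/t$ vertices of $\conf(y,S)$ have at least $t$ neighbours in $S$.
\item At most $90\Phi/c$ vertices of $N(y)\setminus I$ have a trace of size at least $2$ that is shared by a vertex of $(I\cup N(Y))\setminus(N[y]\cup S)$.
\item In case {\rm(c)} with $\lambda<\ell$, at least half of the vertices $s\in B_1$ have at least $e^{-\lambda}b/2$ \emph{partners}, that is, vertices of $B_2$ having no common neighbour with $s$ outside $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a union bound. W.h.p.\ no three vertices have seven common neighbours, since $n^3(np^3)^7\to0$. So each trace of size at least $2$ belongs to at most six neighbours of $y$. If (ii) or (iii) fails, choose one pair $(z,z')$ with $z\in N(y)$ for each offending trace. We obtain $M=\lceil35\Phi/t\rceil$ or $M=\lceil15\Phi/c\rceil$ disjoint pairs, respectively.

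Fix $I,Y,y,S$; there are at most $n^{4\Phi}$ choices. The events for disjoint pairs depend on disjoint sets of edges. So if the expected number of pairs is at most $\mu$, then $M$ disjoint pairs exist with probability at most $(e\mu/M)^M$. In (ii) and (iii), respectively, we can take
\[
\mu=n^2p(3\Phi p^2)^t=n^{(3-t)/2+o(1)},\qquad\mu=d(|I|+rd)(3\Phi p^2)^2=n^{1/2-c/2+o(1)} .
\]
The probabilities are at most $n^{-tM/7}$ and $n^{-cM/3}$, and both are at most $n^{-5\Phi}$.

For (iv), fix $I,B_1,B_2$ and expose the edges between $B_2$ and $[n]\setminus I$. We may assume that they respect the upper bounds of Lemma~\ref{lem:basic}(ii),(iii). The number of partners of $s\in B_1$ is a sum of $b$ indicators. Each has mean at least $(1-o(1))e^{-\lambda}=n^{-o(1)}$, and each covariance is at most $p(2\lambda+10L)=n^{-1/2+o(1)}$. By Chebyshev's inequality, $s$ has too few partners with probability at most $n^{-1/2+o(1)}$, independently for different $s$. Thus (iv) fails for $I,B_1,B_2$ with probability at most $n^{-b/4+o(b)}$. There are only $n^{4cb+o(b)}$ choices of $I,B_1,B_2$.
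\end{proof}

\subsection{Proof of the Upper Bound}

Fix a frame and put
\[
A_y=N(y)\setminus\big(I\cup N(Y\setminus\{y\})\big)\quad(y\in Y),\qquad W=[n]\setminus(I\cup N(Y)).
\]
Expose all edges meeting $Y$, and all edges between $W$ and $I$. By Lemmas~\ref{lem:basic} and~\ref{lem:conflicts}, it suffices to consider outcomes in which $|N(y)|=(1+o(1))d$ and
\begin{equation}\label{eq:private}
|N(y)\setminus A_y|\le2|I|p+r(2\lambda+10L)=o(\Phi)\qquad\text{for all }y\in Y .
\end{equation}
We may also assume that Lemma~\ref{lem:conflicts}(iv) holds when partners are only required to have no common neighbour in $W$. The sets $A_y$ are disjoint, so the graphs between them and $B_1\cup B_2$ are independent. Call $y\in Y$ \emph{good} if both of the following hold.
\begin{enumerate}[(G1)]
\item There is $S_0\subseteq B_1\cup B_2$ with $|S_0|\le\lceil(1+\eps)\Phi\rceil$ such that all but $o(D)$ vertices of $A_y$ have three neighbours in $S_0$, or two neighbours in $S_0$ with no common neighbour in $W$.
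\item The graph between $A_y$ and $B_1$ has the property in Lemma~\ref{lem:greedy}, with all pairs allowed and $\theta=1$.
\end{enumerate}

\begin{claim}
Each $y\in Y$ is good with probability at least $1-\exp(-n^{1/2-o(1)})$.
\end{claim}
\begin{proof}
Only (G1) needs proof. In case (a), take any $S_0\subseteq B_1$ of the permitted size. A vertex has fewer than three neighbours in it with probability at most $(\lambda/L)^{-1-\eps/2}$. So the expected number of such vertices in $A_y$ is $o(L/p)$, and the Chernoff bound applies. Case (b) is Lemma~\ref{lem:second}. In case (c) with $\lambda\ge\ell$, property (G2) provides three disjoint sets, each of size at most $(2+30c+o(1))d\ell/L$ and each dominating all but $\Phi/L$ vertices of $A_y$.

In case (c) with $\lambda<\ell$, apply Lemma~\ref{lem:greedy} with $\theta=1$ to $A_y$ and the vertices of $B_1$ that have at least $e^{-\lambda}b/2$ partners. This assigns a neighbour $s(z)$ to all but $\Phi/L$ vertices $z\in A_y$. Allow the pair $(z,s')$ if $s'\in B_2$ is a partner of $s(z)$. The edges between $A_y$ and $B_2$ are still unexposed, so we can apply Lemma~\ref{lem:greedy} to these vertices $z$ and $B_2$, with $\theta=e^{-\lambda}/2$. The two sets have total size at most $(2+30c+o(1))(2\ell+\lambda)d/L\le(1+\eps)\Phi$.
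\end{proof}

The probability that no $y\in Y$ is good is at most $\exp(-n^{1-c/2-o(1)})$, and there are at most $\exp(3bL)$ frames. Hence w.h.p.\ every frame has a good vertex.

Let $U\subseteq[n]$. If $|U|<n^{1-c}$, then $\fun(G_n[U])=o(\Phi)$ by Lemma~\ref{lem:basic}(i). Otherwise there is a frame with $Y\cup B_1\cup B_2\subseteq U$. Take a good $y\in Y$ and its set $S_0$, and put $A'=\conf(y,S_0)\cap A_y$. By (G1), Lemma~\ref{lem:conflicts}(ii) with $t=3$, and Lemma~\ref{lem:conflicts}(iii),
\[
|A'|\le o(D)+70\Phi+90\Phi/c=o(D).
\]
Let $t=\lceil3/\eps\rceil$. By $t$ applications of (G2) and by \eqref{eq:cheap}, some $S_1\subseteq B_1$ of size $o(\Phi)$ $t$-dominates all but $o(\Phi)$ vertices of $A'$. Put $S=S_0\cup S_1$. Since $\conf(y,S)\subseteq\conf(y,S_0)$, Lemma~\ref{lem:conflicts}(ii) and \eqref{eq:private} give $|\conf(y,S)|\le210\Phi/t+o(\Phi)$. By Observation~\ref{obs}, $\vfun_{G_n[U]}(y)\le(1+71\eps+o(1))\Phi$. \qed

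\section{Tight Upper Bound for Small \texorpdfstring{$p$}{p}}

We now treat case (d). If $j=3$ and $p=o(p_3)$, the bound follows from Lemma~\ref{lem:basic}(iv). Otherwise we may assume that
\[
p=\Omega(n^{-3/5}),\qquad\lambda^j=O(p),\qquad\gamma:=\lambda^{j-1}/p\to\infty .
\]
Put $\theta=\min\{\gamma^{-1/2},L/\gamma\}$, so that $\theta\to0$, $\theta\gamma\to\infty$ and $\theta\gamma\le L$. Partition $[n]$ into $\lceil1/\theta\rceil$ blocks of nearly equal sizes. Given a block $I$, put $t(s)=j-1$ for $s\in I$ and $t(s)=j$ otherwise.

Call $z\in N(y)$ \emph{bad for $(y,I)$} if one of the following holds:
\begin{itemize}
\item $z$ has a neighbour in $N(y)$;
\item $z$ has two neighbours $s,s'\notin N[y]$ that have at least $t(s)$ and $t(s')$ neighbours in $N(y)$, respectively, and have a common neighbour outside $N[y]$.
\end{itemize}
Condition on $N(y)$, with $|N(y)|\le2d$. We have $\sum_sp(2\lambda)^{t(s)-1}=O(\lambda^j/p+\theta\gamma)=O(L)$, so the expected number of bad vertices is $O(d\lambda L^2)$. Call $I$ \emph{regular} if at most $n/L^2$ vertices $y$ have more than $\eps d$ bad neighbours. Since $\lambda\le n^{-\Omega(1)}$, Markov's inequality shows that w.h.p.\ a $1-o(1)$ proportion of the blocks are regular.

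If $|U|<n/(2j)$, then $\fun(G_n[U])\le\Phi$ by Lemma~\ref{lem:basic}(i). For larger $U$, a proportion at least $1/(4j)-o(1)$ of the blocks satisfy $|U\cap I|\ge|I|/(4j)$, so one of these blocks is regular.

Fix $U$ and $I$ with $|U|\ge n/(2j)$ and $|U\cap I|\ge|I|/(4j)$. Let $Y$ consist of the first $\lceil n/L\rceil$ vertices of $U\setminus I$, and put $R=U\setminus Y$ and $m=|R|$. For $s\in R$, let $N^*(s)$ consist of its first $\lfloor2d\rfloor$ neighbours in $R$, or of all of them if there are fewer. A \emph{packing} of $A\subseteq R$ is a set $S\subseteq R$ together with sets $e_s\subseteq N^*(s)\cap A$ of size $t(s)$, for $s\in S$, covering each vertex at most twice. Let $\sigma(A)$ be the maximum of $\sum_{s\in S}(t(s)-1)$ over all packings. Let $g$ be the expectation of $\sigma(A)$ when $A$ contains each vertex of $R$ independently with probability $p$. Thus $g$ is a function of $G_n[R]$.

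\begin{claim}
With probability $1-e^{-\omega(n)}$, we have $g\ge2mp-F(m)-O(\eps d)$.
\end{claim}
\begin{proof}
We first estimate $\EE g$, taking both $A$ and $G_n[R]$ at random. W.h.p.\ $|A|=mp+o(d)$ and all degrees are at most $2d$. The vertices of $R\setminus(A\cup I)$ with exactly $j$ neighbours in $A$ give $m(mp^2)^j/j!+o(d)$ independent uniform $j$-subsets of $A$. By Lemma~\ref{lem:bd}, w.h.p.\ these contain a $2$-matching of size $\nu=2mp-(j-1)F(m)+o(d)$.

Next consider the vertices of $(R\cap I)\setminus A$ with exactly $j-1$ neighbours in $A$. A given $\lceil\eps d\rceil$-subset of $A$ contains the resulting $(j-1)$-set for $\Omega(\theta n\lambda^{j-1})=\omega(d)$ of them in expectation. So w.h.p.\ every such subset contains more than $2|A|$ of these sets. We may therefore extend the $2$-matching greedily until fewer than $\eps d$ vertices are covered less than twice. Hence w.h.p.
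\[
\sigma(A)\ge(j-1)\nu+(j-2)\frac{2|A|-2\eps d-j\nu}{j-1}=2mp-F(m)-O(\eps d).
\]
As $\sigma\ge0$, the same lower bound holds for $\EE g$.

Changing the adjacency of a pair $ss'$ changes each of $N^*(s)$ and $N^*(s')$ by at most one deletion and one insertion. Inserting $z$ into $N^*(s)$ changes $\sigma(A)$ by at most $j$, and only if $A$ contains $z$ and $t(s)-1$ other elements of $N^*(s)$. This has probability at most $p(2\lambda)^{t(s)-1}$. Thus Lemma~\ref{lem:bd} applies to $g$, with $c_i=O(p\lambda^{j-2})$ for the $O(\theta n^2)$ pairs meeting $I$ and $c_i=O(p\lambda^{j-1})$ for the others. Since $p\lambda^{2j-4}=O(p^3/\lambda^4)=O(n^{-4}p^{-5})=O(1/n)$, we have
\[
p\sum c_i^2=O\big(d^2p\lambda^{2j-4}(\theta+\lambda^2)\big)=o(d^2/n),\qquad\max c_i=o(d/n).
\]
So $\PP(g<\EE g-\eps d)=e^{-\omega(n)}$.
\end{proof}

Given $G_n[R]$, the sets $A_y=N(y)\cap R$ for $y\in Y$ are independent copies of $A$. Changing one element of $A$ changes $\sigma(A)$ by at most $2j$. By Lemma~\ref{lem:bd} and the claim, with probability $1-e^{-\omega(n)}-2^{|Y|}e^{-\Omega(d|Y|)}=1-e^{-\omega(n)}$, at least half of the vertices $y\in Y$ satisfy
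\begin{equation}\label{eq:pack}
2|A_y|-\sigma(A_y)\le F(m)+O(\eps d).
\end{equation}
W.h.p.\ this holds for all the at most $n2^n$ pairs $(U,I)$.

Now choose $I$ regular. By Lemma~\ref{lem:basic}(i), all but $o(|Y|)$ vertices of $Y$ have at most $\eps d$ neighbours in $Y$. So some $y\in Y$ satisfies \eqref{eq:pack}, has at most $\eps d$ neighbours in $Y$, and has at most $\eps d$ bad neighbours. Let $S$ be an optimal packing of $A_y$. A vertex of $A_y$ that is covered twice and is not bad does not belong to $\conf(y,S)$. At most $2|A_y|-\sum_{s\in S}t(s)$ vertices of $A_y$ are covered less than twice. By Observation~\ref{obs},
\[
\vfun_{G_n[U]}(y)\le|S|+2|A_y|-\sum_{s\in S}t(s)+2\eps d=2|A_y|-\sigma(A_y)+2\eps d\le\Phi+O(\eps d).
\]
Since $\Phi=\Theta(d)$, this completes the proof of the upper bounds in Theorem~\ref{thm:main}. \qed

\section{Lower Bounds}

In cases (a)--(c), we put $k=\lfloor(1-\eps)\Phi\rfloor$ and show that w.h.p.\ no vertex $y$ of $G_n$ is a function of a $k$-set $S$. In case (d), we use a suitable induced subgraph.

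\subsection{Lower Bound for \texorpdfstring{$p\gg p^*$}{p much larger than p*}}

Fix $y$ and $S$, and put $n'=n-k-1$. Suppose first that $p\to0$, and write $w=\lambda/L$. Then $q^k\ge w^{-1+\eps/2}$. If $y$ is a function of $S$, then either no neighbour or no non-neighbour of $y$ has empty trace. This has probability at most $2\exp(-n'pq^k)\le2\exp(-w^{\eps/2}L/(2p))$. There are only $\exp(O(L\ln w/p))$ choices of $(y,S)$, so the union bound applies.

Now suppose that $p$ tends to a positive limit. A vertex has trace $T$ with probability $\pi_T=p^{|T|}q^{k-|T|}$. Replace the $n'$ other vertices by $\Po(n')$ independent ones. Deleting vertices preserves the event that $y$ is a function of $S$, and $\PP(\Po(n')\le n')\ge1/2$. So the original event has probability at most
\[
2\prod_{T\subseteq S}\Big(1-(1-e^{-n'p\pi_T})(1-e^{-n'q\pi_T})\Big)\le2\exp\Big(-\Omega\Big(\sum_T\min\{1,n\pi_T\}^2\Big)\Big).
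\]
We have $\sum_T\pi_T^2=(p^2+q^2)^k\ge n^{-2+2\eps}$. Let $t$ be a mode of $\Bin(k,p^2/(p^2+q^2))$. The sets of size $t$ contribute at least a $1/(k+1)$ share of this sum, and there are $\binom kt=n^{\Omega(1)}$ of them. Hence $\sum_T\min\{1,n\pi_T\}^2\ge\min\{\binom kt,n^{2\eps}/(k+1)\}=n^{\Omega(1)}$. There are only $e^{O(L^2)}$ choices of $(y,S)$, which proves (a). \qed

\subsection{Lower Bound for \texorpdfstring{$p=O(p^*)$}{p=O(p*)}}

Call $T\subseteq S$ \emph{free} if it is not the trace of any vertex outside $N[y]\cup S$. If $y$ is a function of $S$, then every vertex of $N(y)\setminus S$ has a free trace.

\begin{lemma}\label{lem:free}
Let $d\ge n^{1/30}$, $p=O(p^*)$, $1\le k\le d$ and $kp=O(1)$. Fix $y$ and a $k$-set $S\not\ni y$, and condition on $N(y)$, where $|N(y)|\le2d$. Put $\lambda'=(n-4d)p^2q^k$. With probability at least $1-3n^{-3k}$, the empty set is not free, at most $L^2$ singletons are free, and at most $4k^2e^{-\lambda'}+4kL$ pairs are free.
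\end{lemma}
\begin{proof}
Any $f$ given sets of size $i$ are all free with probability at most $\exp(-f(n-4d)p^iq^k)$. The three failure probabilities are therefore at most
\[
e^{-\Omega(n)},\qquad\big(ke^{-\Omega(d)}\big)^{L^2},\qquad\Big(\frac{ek^2e^{-\lambda'}}{2f}\Big)^f\le e^{-f},
\]
where $f$ is the least integer exceeding $4k^2e^{-\lambda'}+4kL$. Each is at most $n^{-3k}$.
\end{proof}

Thus w.h.p.\ the conclusion of Lemma~\ref{lem:free} holds for all $(y,S)$.

\paragraph{Cases (b) and (c).}
Put $x=kp$. Expose $N(y)$ and the traces of the non-neighbours of $y$, and suppose that $|N(y)|=(1+o(1))d$ and that the conclusion of Lemma~\ref{lem:free} holds. Each of the $(1+o(1))d$ vertices of $N(y)\setminus S$ independently has a free trace with probability at most
\[
\pi=\PP(\Bin(k,p)\ge3)+4x^2e^{-\lambda'}+n^{-1/2+o(1)}.
\]
In case (b) we have $\lambda'\to\infty$, so $\pi\le\PP(\Po(x_w)\ge3)$ for large $n$. In case (c) we have $x=e^{-(1+o(1))\ell}$, $\lambda'\sim\lambda$ and $\ell=o(L)$, so $\ln(1/\pi)\ge(1-o(1))(2\ell+\min\{\lambda,\ell\})$. In both cases $d\ln(1/\pi)\ge(1-o(1))\Phi L/2$. The number of pairs $(y,S)$ is at most $n\binom nk=\exp((1-\eps+o(1))\Phi L/2)$, so the union bound completes the proof.

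\paragraph{Case (d).}
If $d\le n^{1/20}$, use Theorem~\ref{thm:sparse}, proved below, and Lemma~\ref{lem:basic}(iv). For larger $d$, we prove the following statement: if $d\ge n^{1/30}$ and $p=O(p_j)$, then w.h.p.\ every vertex has $\vfun_{G_n}(y)\ge F(n)-o(d)$. A maximiser $m$ of $F$ satisfies $m=\Omega(n)$. So the theorem follows by applying this statement to $G_n[\{1,\dots,m\}]$.

Let $H_y$ be the hypergraph on $N(y)$ with an edge $N(s)\cap N(y)$ for each $s\notin N[y]$ that has exactly $j$ neighbours in $N(y)$. Let $\nu(H_y)$ be the maximum size of a $2$-matching in it. Given $N(y)$, of size $(1+o(1))d$, the number of edges is binomial with mean $n\lambda^j/j!+o(d)$, and the edges are independent and uniform. By the Chernoff bound and Lemma~\ref{lem:bd}, w.h.p.\ every $y$ satisfies
\[
\nu(H_y)\le2d-(j-1)F(n)+o(d).
\]
Also, w.h.p.\ for every $y$ there are $O(d\lambda+L)$ edges inside $N(y)$, and $O(d\lambda+L)$ vertices outside $N[y]$ with more than $j$ neighbours in $N(y)$. By Lemma~\ref{lem:basic}(ii), only $o(d)$ neighbours of $y$ lie on such an edge or are adjacent to such a vertex.

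Suppose that $y$ is a function of $S$, where $|S|=\lfloor F(n)-\eps d\rfloor$. By Lemmas~\ref{lem:free} and~\ref{lem:basic}(ii), only $O(L^3)$ vertices of $N(y)\setminus S$ have fewer than two neighbours in $S$. Hence all but $o(d)$ vertices of $N(y)\setminus S$ can be assigned to two of their neighbours in $S\setminus N(y)$, each having at most $j$ neighbours in $N(y)$. The vertices of $S$ that receive exactly $j$ assignments form a $2$-matching in $H_y$. Therefore
\[
2\big(d-|S\cap N(y)|\big)-o(d)\le(j-1)|S\setminus N(y)|+\nu(H_y).
\]
Since $j-1\ge2$, this gives $|S|\ge F(n)-o(d)$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}

W.h.p.\ $G_n$ has the following three properties.
\begin{itemize}
\item Its maximum degree is at most $n^{1/10}$.
\item No two distinct cycles of length at most $6$ meet. Indeed, the expected number of subgraphs with $v\le11$ vertices and $v+1$ edges is $O(n^{12/20-1})$.
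\item No set of $1\le v\le\sqrt n$ vertices spans at least $3v/2$ edges, since $\sum_{v\le\sqrt n}(en/v)^v(evp/3)^{3v/2}\to0$.
\end{itemize}
Let $H$ be an induced subgraph of minimum degree $\delta=\dgn(G_n)\ge3$. Then $H$ has more than $\sqrt n$ vertices. Suppose that, in $H$, the vertex $y$ is a function of a set $S$ with $|S|\le\delta-1$. Say that a vertex \emph{touches} itself and its neighbours. Some vertex of $H$ is not touched by $S\cup\{y\}$. It is a non-neighbour of $y$ with empty trace, so every neighbour of $y$ is touched by $S$.

By the pigeonhole principle, some $s\in S$ touches two neighbours $z_1,z_2$ of $y$. Then $y,z_1,z_2,s$ lie on a cycle $C$ of length $3$ or $4$. No other cycle of length at most $6$ passes through $y$, so no other pair of neighbours of $y$ is touched by a single vertex of $S$. The remaining neighbours of $y$, of which there are at least $\delta-2$, thus require distinct vertices of $S\setminus\{s\}$. Consequently, each vertex of $S\setminus\{s\}$ touches a neighbour of $y$ outside $C$, and touches neither $z_1$ nor $z_2$. We may assume that $z_2\ne s$. Then $z_2\notin S$, and $z_2$ has trace $\{s\}$.

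As $C$ has no chord and $\delta\ge3$, the vertex $s$ has a neighbour $u$ outside $C$. If $u$ were touched by $y$ or by a vertex of $S\setminus\{s\}$, there would be a second cycle of length at most $6$ through $y$. So $u$ is a non-neighbour of $y$ with trace $\{s\}$, a contradiction. Hence $\fun(G_n)\ge\delta$. \qed

\section{Domination in Random Bipartite Graphs}\label{sec:dom}

We use the notation of Section~\ref{sec:middle}.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Define the increasing function
\[
J(a)=\frac{(1/2-5c)L}{\ln(2L/(\theta ap))},\qquad1\le a\le\frac{cL}{2p}.
\]
Fix $A'\subseteq A$ of size $a$ with $\Phi/L\le a\le cL/(2p)$. Put $a_0=\lceil\theta a/2\rceil$ and $h=\lceil J(a)\rceil\le L$. By averaging, at least $\theta|B|/2$ vertices of $B$ form allowed pairs with at least $a_0$ vertices of $A'$. Each of them independently has at least $h$ allowed edges to $A'$ with probability at least
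\[
\binom{a_0}{h}p^hq^{a_0}\ge\Big(\frac{\theta ap}{2L}\Big)^he^{-cL}\ge n^{-1/2+4c-o(1)} ,
\]
where we used $\theta ap\ge n^{-o(1)}$. The expected number of such vertices is at least $n^{1/2+2c-o(1)}$. So there are at least $n^{1/2+c}$ of them, except with probability $\exp(-n^{1/2+c})$. By a union bound over the at most $2^{2d}$ sets $A'$, this holds for all of them with the required probability.

Now build $S$ greedily. While the number $a'$ of uncovered vertices exceeds $\Phi/L$, add a vertex of $B\setminus B'$ that covers at least $J(a')$ of them by allowed edges. Since $J$ is increasing and $a!\ge(a/e)^a$, the number of steps is at most
\[
\sum_{i=1}^a\frac1{J(i)}\le\frac{2}{1-10c}\cdot\frac aL\ln\frac{2eL}{\theta ap}.
\]
Finally, $2/(1-10c)\le2+30c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Put $a=|A|$, $k=\lceil(1+\eps)\Phi\rceil$ and $\pi=\PP(\Bin(k,p)\ge3)$. Then $\pi$ is bounded away from $0$, and $a\ln(1/\pi)\le(1+o(1))\Phi L/2$ by the definition of $x_w$. Choose $k$ disjoint groups in $B$, each of size $g=\lfloor b/k\rfloor=n^{1/2-2c+o(1)}$. Since $(1+\eps)(1/2-2c)>1/2$, we have
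\begin{equation}\label{eq:first}
\pi^{-a}\le g^k .
\end{equation}

Let $P$ be the law of $k$ independent Bernoulli variables with parameter $p$. Let $Q$ be $P$ conditioned on having at least three ones. For $J\subseteq[k]$, let $P_J,Q_J$ be the marginals, and put $\xi_J=\ln(Q_J/P_J)$. Thus $\pi e^{\xi_J}$ is the $P$-probability of at least three ones, given the coordinates in $J$. Han's inequality \cite{Han78} gives
\[
\EE_Q\,\xi_J\le\frac{|J|}{k}\ln\frac1\pi .
\]
Indeed, by the chain rule, convexity of relative entropy and exchangeability of $Q$, the left side is a convex function of $|J|$. It equals $0$ at $0$ and $\ln(1/\pi)$ at $k$.

Moreover, $\xi_J\le\ln(1/\pi)$ and $\EE_Qe^{-\xi_J}\le1$, so $\EE_Qe^{|\xi_J|}=O(1)$. Let $\eta=L^{-1/4}$, and take $a$ independent samples $v_1,\dots,v_a$ from $Q$. By Bernstein's inequality and \eqref{eq:first},
\begin{equation}\label{eq:balanced}
\sum_{i=1}^a\xi_J(v_i)\le|J|\ln g+\eta d\qquad\text{for all }J\subseteq[k]
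\end{equation}
with probability at least $1-2^ke^{-\Omega(\eta^2d)}\ge1/2$, where we used $k=O(d/L)$.

A \emph{transversal} consists of one vertex from each group. Let $Z$ count the transversals $S$ that $3$-dominate $A$ and for which the adjacency vectors of the vertices of $A$ to $S$ satisfy \eqref{eq:balanced}. Then $\EE Z\ge g^k\pi^a/2$. Condition on the edges at such a transversal $S$. At most $g^{k-|J|}$ transversals agree with $S$ exactly in the groups indexed by $J$. By \eqref{eq:balanced}, each of them $3$-dominates $A$ with probability at most $\pi^ag^{|J|}e^{\eta d}$. Hence $\EE Z^2\le\EE Z\cdot2^kg^k\pi^ae^{\eta d}$, and
\[
\PP(Z>0)\ge\frac{(\EE Z)^2}{\EE Z^2}\ge2^{-k-1}e^{-\eta d}\ge e^{-2\eta d}.
\]

Let $X$ be the minimum, over all $k$-sets $S\subseteq B$, of the number of vertices of $A$ with fewer than three neighbours in $S$. Changing the edges at one vertex of $A$ changes $X$ by at most $1$. By Lemma~\ref{lem:bd}, $e^{-2\eta d}\le\PP(X=0)\le e^{-2(\EE X)^2/a}$, so $\EE X=O(\sqrt\eta\,d)$. Applying Lemma~\ref{lem:bd} again gives $X=O(\sqrt\eta\,d)=o(d)$ with probability $1-e^{-\Omega(\eta d)}$.
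\end{proof}

\section{Conclusions}

We have found the first-order asymptotics of the functionality of $G(n,p)$, and the order of the largest functionality of an $n$-vertex graph. The latter exceeds the maximum for random graphs by a factor $\Theta(\sqrt{\ln n})$.

For $p=\rho\,p_j$ with $\rho$ constant, Theorem~\ref{thm:main} shows that $\fun(G_n)/d$ is concentrated around the deterministic sequence $\Phi/d$. We have not shown that this sequence converges. Convergence would follow from a positive answer to the first question below.

\begin{problem}
For fixed $j\ge3$ and $\rho>0$, does $\nu_j(N,\lfloor\rho N\rfloor)/N$ converge? If so, what is its limit?
\end{problem}

We made no attempt to optimise the constant in Theorem~\ref{thm:general}. The incidence graphs of projective planes have functionality $(1+o(1))\sqrt{n/2}$ \cite{DFO23}.

\begin{problem}
Does every $n$-vertex graph have functionality at most $(1+o(1))\sqrt{n/2}$?
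\end{problem}

\end{document}
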